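\documentclass[prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mN}{\mathcal{N}}

\begin{document}

\title{Oscillating and chaotic states in a quenched far-from-equilibrium landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Disordered systems with non-reciprocal interactions have been proposed to possess complex landscapes made of time-dependent states. In the model behind this proposal, different oscillating states belong to different values of the couplings. We prove that such a landscape exists in a single frozen sample of the non-reciprocal spherical $p$-spin glass, and that it includes chaotic states. For every $p\ge3$, whenever the complexity $S^*$ of stable fixed points is positive, a typical sample of $N$ spins contains at least $e^{N(S^*-\eta)}$ macroscopic copies of any robust attractor, for every $\eta>0$. These states have exponentially long lifetimes at low temperature. For this family of states, we obtain the configurational entropy explicitly as a function of the entropy production density.
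\end{abstract}

\maketitle

A glassy system can remain in any one of exponentially many collective states, and the growth rate of their number defines a configurational entropy, or complexity. When interactions are non-reciprocal there is no energy function, but fixed points of the dynamics can still be counted. Their mean number is known in several Gaussian models \cite{fyodorov,garcia,bfk}, and their typical number has been studied by second moments \cite{kivimae} and by replicas \cite{lacroix}.

Fixed points are not the only states available far from equilibrium. Guislain and Bertin \cite{gb} proposed to include oscillating states in the landscape, and to classify them by their entropy production density $\sigma$. They expected this picture to be general, and left chaotic states as an open problem. In their spin model, however, the multiplicity comes from an auxiliary equilibrium dynamics of the couplings. Once the couplings are frozen, a change of variables removes the disorder. With fixed couplings, one knows of oscillating spin-glass phases \cite{lorenzana}, of mean counts of short cycles in synchronous binary networks \cite{hwang}, of designed synchronous networks with $\exp(cN/\ln^2N)$ robust cycles \cite{kumar}, and of Hebbian networks storing of order $N$ periodic or chaotic attractors \cite{aguilera}. Cycles and horseshoes of random fields have also been counted in two and three dimensions \cite{lundberg,enciso}.

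In this Letter, we establish the landscape picture, chaos included, in the standard non-reciprocal $p$-spin model \cite{cklp}. The couplings are quenched and Gaussian, and no pattern is stored in them. Proofs are given in the Supplemental Material (SM).

\paragraph{Overall picture.}
Let $d=p-1\ge2$, and let $\tau\in(0,1)$ be the degree of reciprocity, defined below. The mean number of fixed points with any given finite number of unstable directions, zero included, is $e^{NS^*+o(N)}$, where \cite{garcia}
\be\label{Sstar}
S^*=\frac12\ln d-\frac{(d-1)(1+\tau)}{2(1+\tau d)} .
\ee
This exponent is positive for $\tau>\tau_c=(d-1-\ln d)/(d\ln d-d+1)$. For $p=3$, $\tau_c\simeq0.79$.

Our main result holds in the whole range $\tau_c<\tau<1$, and thus for arbitrarily weak non-reciprocity. Choose a type of attractor that survives small smooth perturbations, such as a limit cycle or the Lorenz attractor, and choose $\eta>0$. \emph{With probability tending to one, the sample contains at least $e^{N(S^*-\eta)}$ disjoint attractors of this type at zero temperature.} Their amplitude per spin and their time scale do not depend on $N$. Below a temperature that is also independent of $N$, each of them traps the dynamics for a time exponential in $N$. On the exponential scale, oscillating and chaotic states are therefore at least as numerous as stable fixed points.

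The mechanism is the following. Most stable fixed points are nearly marginal, so that making a few of their modes slow costs almost no entropy. Prescribing the weak linear and quadratic couplings of these modes also costs almost nothing, and quadratic equations can produce any robust dynamics. That a degenerate fixed point can unfold into complicated motion is a classical idea \cite{acst,polacic}. What we determine is how often this happens in a typical sample, and what the resulting states dissipate.

\paragraph{Model.}
The spins are $s_i=\sqrt N x_i$, with $x$ on the unit sphere of $\R^N$. The force is $F=\sqrt\tau\,\nabla H+\sqrt{1-\tau}\,G$. Here $H,G_1,\dots,G_N$ are independent centered homogeneous Gaussian polynomials, with covariance $q^p/(Npd)$ for $H$ and $q^d/(Nd)$ for each $G_i$, where $q=x\cdot x'$. Hence
\be\label{cov}
\E\,F_i(x)F_j(x')=\frac1N\Big[\frac{q^d}{d}\,\delta_{ij}+\tau q^{d-1}x_i'x_j\Big].
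\ee
The Lagrange multiplier is $\Lambda(x)=x\cdot F(x)$ and the tangential force is $f=F-\Lambda x$. At temperature $T$, the Langevin dynamics has generator $f\cdot\nabla+(T/N)\Delta$ on the sphere.

\paragraph{Collective states.}
We call \emph{template} a quadratic vector field $Y(u)=Au+B(u,u)$ on $\R^k$, with $A$ invertible, together with a compact region $U$ that its flow maps into the interior of $U$ at all positive times. There are templates with a limit cycle for $k=2$, with the Lorenz attractor for $k=3$, and with any given robust attractor for some $k$ (see SM).

Fix $\lambda>1+\tau$, a small scale $\eps$ and a tolerance $\delta\le\eps^4$, all independent of $N$. An \emph{anchor} is a fixed point with $\Lambda\simeq\lambda$ that has $k$ slow modes, with linear and quadratic couplings $\eps^3A$ and $\eps B$ up to $O(\delta)$, while all other modes are uniformly damped. The exact conditions are (A1)--(A3) in the SM. For $k=0$, an anchor is a stable fixed point.

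\textbf{Theorem 1.} \emph{For small $\eps$ and large $N$, each anchor has an order parameter $u=\eps^{-2}Px\in\R^k$, with $P$ linear and of bounded norm, such that the following holds.}

\emph{(a) At $T=0$ there is an attracting invariant $k$-dimensional manifold, parametrized by $u\in U$, on which $\dot u=\eps^3[Y(u)+O(\eps^{1/2})]$. The error is in the $C^2$ norm.}

\emph{(b) Let $T\le\eps^8$. Start from $u\in U$, with the damped modes of size at most $\eps^4$. There is $c>0$ such that, with probability at least $1-e^{-cN}$ and up to time $e^{cN}$, $x$ stays within $O(\eps^2)$ of the anchor and $u$ within $O(\eps)$ of $U$. On each window of fixed length in the slow time $\eps^3t$, $u$ follows an orbit of $Y$ up to $O(\eps)$.}

As in Ref.~\cite{gb}, this motion is hidden from the magnetization $m=N^{-1}\sum_is_i$. If the state is selected by a rotation-covariant rule, then $x(t)$ is uniform on the sphere after averaging over disorder, so that $\E\,m(t)^2=1/N$ at all times.

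\paragraph{Entropy production.}
The entropy released to the bath per spin and per unit time is
\be
\sigma_t=\frac1{Tt}\int_0^t f(x)\circ dx ,
\ee
with the Stratonovich convention. For $\mathrm{Re}\,z>1+\tau$, let $\theta(z)$ be the solution of $\theta+\tau/\theta=z$ with $|\theta|>1$, and set
\be\label{sigma0}
\sigma_0(\lambda)=\frac{1-\tau}{\pi}\int_{-\infty}^{\infty}
\frac{\omega^2\,d\omega}{\big(|\theta(\lambda+i\omega)|^2-1\big)\big(|\theta(\lambda+i\omega)|^2-\tau\big)} .
\ee
This function decreases strictly from a finite value $\sigma_{\rm th}$ at $\lambda=1+\tau$ to zero at infinity. Let $\nu_-$ and $\nu_+$ be the long-time limits of the smallest and largest time averages of $|Y|^2$ over orbits starting in $U$. They have a common value $\nu>0$ when $U$ lies in the basin of a limit cycle.

\textbf{Theorem 2.} \emph{Fix $\kappa>0$ and let $T=\eps^{10}/\kappa$. In the setting of Theorem 1(b), with probability at least $1-e^{-cN}$ and for all $N\le t\le e^{cN}$,}
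\be\label{sigma}
\sigma_0(\lambda)+\kappa\nu_--o(1)\le\sigma_t\le\sigma_0(\lambda)+\kappa\nu_++o(1),
\ee
\emph{where $o(1)$ vanishes with $\eps$.}

The term proportional to $\kappa$ is dissipated by the collective motion, and $\sigma_0$ by the thermal fluctuations of the damped modes. The latter is extensive, as in random linear systems \cite{fgnt}. In contrast with Ref.~\cite{gb}, fixed points thus have $\sigma>0$. Within our family of states, the unambiguous sign of time dependence is $\sigma>\sigma_{\rm th}$.

\paragraph{Configurational entropy of oscillating and chaotic states.}
Let $\mN$ be the number of anchors. Define $\phi(z)=\ln|\theta|+\mathrm{Re}\,[\tau/(2\theta^2)]$ and
\be\label{Sigmak}
\Sigma_k(\lambda)=\frac12\ln d-\frac{(d-1)\lambda^2}{2(1+\tau)(1+\tau d)}-(k+1)\Psi(\lambda),
\qquad
\Psi(\lambda)=\frac{\lambda^2}{2(1+\tau)}-\frac12-\phi(\lambda).
\ee
Since $\Psi(1+\tau)=0$ and $\Psi'=\lambda/(1+\tau)-1/\theta>0$, each $\Sigma_k$ decreases from the same value $S^*$.

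\textbf{Theorem 3.} \emph{Fix a template, and take $N\to\infty$ and then $\delta\to0$.}

\emph{(a) For every $\lambda>1+\tau$ and small $\eps$, $N^{-1}\ln\E\mN$ tends to a limit $\Gamma=\Sigma_k(\lambda)+O(\eps^2)$.}

\emph{(b) If $\tau_c<\tau<1$, there is $\lambda_1>1+\tau$ such that, for $1+\tau<\lambda<\lambda_1$ and small $\eps$, $N^{-1}\ln\mN$ tends to $\Gamma$ in probability.}

A fraction of the anchors that does not depend on $N$ have disjoint trapping regions (see SM). Taking $\lambda$ close to $1+\tau$, and then $\eps$ small, gives the result announced below Eq.~(\ref{Sstar}). The function $\Sigma_k$ coincides with the annealed complexity of \emph{all} fixed points with $k$ unstable directions and multiplier $\lambda$ \cite{garcia}. Requiring a prescribed attractor next to them therefore costs no entropy as $\eps\to0$. The exponent $S^*$ is also the largest possible for states attached one-to-one to fixed points of bounded instability index.

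We can now classify states by their dissipation. At a given low temperature, anchors with different values of $\lambda$ and of $\eps=(\kappa T)^{1/10}$ coexist. For a template with $\nu_\pm=\nu$, we define $S_k(\sigma)$ as the supremum of $\lim_{T\to0}\Gamma$ over the pairs $(\lambda,\kappa)$ such that $\sigma_0(\lambda)+\kappa\nu=\sigma$. As $\sigma_0$ and $\Sigma_k$ are both decreasing, we obtain for $\nu>0$
\be\label{Sk}
S_k(\sigma)=\begin{cases}\Sigma_k\big(\sigma_0^{-1}(\sigma)\big),&0<\sigma<\sigma_{\rm th},\\[2pt] S^*,&\sigma\ge\sigma_{\rm th}.\end{cases}
\ee
The first line is reached for $\kappa\to0$, where $\nu_\pm$ drop out of Eq.~(\ref{sigma}). It therefore applies to every template, including fixed points ($k=0$) and Lorenz attractors ($k=3$). The second line applies to limit cycles. It also applies to chaotic states up to any prescribed resolution in $\sigma$, since there are chaotic templates with $\nu_+/\nu_-$ arbitrarily close to one.

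For $\tau>\tau_c$, Eq.~(\ref{Sk}) gives the typical count for all $\sigma>\sigma_0(\lambda_1)$, a range that contains $\sigma_{\rm th}$ and the whole plateau. At smaller $\sigma$ it gives the mean count, and hence an upper bound on the typical one. The landscape is layered: below $\sigma_{\rm th}$ one has $S_0>S_2>S_3$, so that fixed points outnumber cycles, which outnumber Lorenz attractors. The three curves merge at $\sigma_{\rm th}$, where the branch of fixed points ends and the time-dependent states carry the full entropy $S^*$.

\paragraph{Conclusion.}
One realization of Gaussian non-reciprocal couplings supports exponentially many long-lived states of every robust dynamical type, and we have resolved their number by entropy production. Our results have three limitations. The amplitudes are of order $\eps^2$, which is macroscopic but small. Equation~(\ref{Sk}) counts anchored states, and we do not exclude that attractors of other kinds are more numerous. Finally, we do not claim that a random initial condition reaches one of these states. Determining the size of their basins would be a natural next step.

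\bigskip
\begin{center}\textbf{\large SUPPLEMENTAL MATERIAL}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Constants $c,C$ never depend on $N$. Matrix norms are operator norms, except for the Frobenius norm $\|\cdot\|_2$. We write $\|F\|_\infty=\max_{|x|=1}|F(x)|$. By polarization, this norm bounds the derivatives $F',F'',\dots$ on the unit ball, with constants that depend only on $p$.

\section{Examples of templates}

The planar field $Y=(\mu u_1-u_2+u_1^2,\;u_1+\mu u_2+u_1^2)$ has a Hopf bifurcation at $\mu=0$, with cubic coefficient $-1/4$ by Eq.~(3.4.11) of Ref.~\cite{gh}. For small $\mu>0$ it has a hyperbolic attracting cycle, and we take for $U$ a trapping annulus. The classical Lorenz system is quadratic, its linear part is invertible, and it has a robust strange attractor \cite{tucker}.

More generally, let $Y_0$ be a smooth field on a Euclidean space, with an attractor whose type persists under $C^2$-small perturbations. Put the origin outside its trapping region. On that region, approximate $Y_0$ in $C^2$ by a polynomial field with no constant term and an invertible linear part. We reduce the degree by the standard device of fast auxiliary variables. Replace each monomial $u^\beta$ by a variable $z_\beta$, with $z_{e_i}=u_i$. For $|\beta|\ge2$, pick $i$ with $\beta_i>0$ and impose
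\be
\vartheta\,\dot z_\beta=-z_\beta+u_i\,z_{\beta-e_i}.
\ee
The enlarged system is quadratic, and its linear part is block triangular and invertible. At fixed $u$ the new equations are linear and triangular, and they relax to $z_\beta=u^\beta$. For small $\vartheta$ there is therefore an attracting slow manifold whose flow is $C^2$-close to that of $Y_0$ \cite{fenichel}.

In particular, take for $Y_0$ a field with a uniformly hyperbolic strange attractor, reparametrized to have unit speed near it. After shrinking the auxiliary variables by a constant factor, we get a chaotic template with $\nu_\pm$ as close to $1$ as we wish.

\section{Anchors}
\subsection{Definition}

Let $f(x_0)=0$, and let $\Pi$ be the orthogonal projection on $x_0^\perp$. In the chart $y=\Pi x$, the drift is $g(y)=\Pi f(x)=Ly+n(y)$, with $n(y)=g_2(y,y)+O(|y|^3)$ and
\be\label{taylor}
L=\Pi F'|_{x_0^\perp}-\Lambda,\qquad g_2(y,y)=\tfrac12\Pi F''(y,y)-(x_0\cdot F'y)\,y .
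\ee
Here $\Lambda,F',F''$ are evaluated at $x_0$. Suppose that $E:\R^k\to x_0^\perp$ is an isometry whose range $V$ is invariant under $L$. Let $\Pi_\perp$ be the projection on the orthogonal complement of $x_0$ and $V$. Then
\be
L=\begin{pmatrix}L_0&J\\0&D\end{pmatrix},\qquad
P=E^T+\Xi\,\Pi_\perp,\qquad \Xi=\int_0^\infty e^{-tL_0}Je^{tD}dt .
\ee
The integral converges under (A1) and (A2) below when $\eps$ is small. It solves $L_0\Xi-\Xi D=J$, so that $PE=1$ and $PL=L_0P$. We also define
\be
\ell=(\ell_1,\ell_2,\ell_3)=\Big(\Lambda,\;E^TF'E,\;\tfrac12E^TF''(E\cdot,E\cdot)\Big),\qquad
\hat\sigma(D)=\frac1N\Big[\tr D+2\int_0^\infty\|De^{tD}\|_2^2\,dt\Big].
\ee
The point $x_0$ is an \emph{anchor} if, for some such $E$,
\begin{itemize}
\item[(A1)] $|\ell-\ell_*|\le\delta$, where $\ell_*=(\lambda,\;\lambda+\eps^3A,\;\eps B)$;
\item[(A2)] $\|F\|_\infty\le K$, and $\|e^{tD}\|\le Ke^{-t/K}$ for all $t\ge0$;
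\item[(A3)] $|Pg_2(E\cdot,E\cdot)-\ell_3|\le\delta$ and $|\hat\sigma(D)-\sigma_0(\Lambda)|\le\delta$.
\end{itemize}
The constant $K$ is large. It depends on $p,\tau,k,\lambda$, but not on $\eps,\delta,N$.

By (A1), $L_0=\eps^3A+O(\delta)$. Thus $V$ is the spectral subspace of the $k$ eigenvalues closest to zero, and is determined by $x_0$. The map $\Pi_\perp$ has a bounded inverse on $\ker P\subset x_0^\perp$, and $\Pi_\perp L=D\Pi_\perp$. Consequently
\be\label{damp}
\|e^{tL}|_{\ker P}\|\le Ce^{-t/K}.
\ee

\subsection{Separation and persistence}

Since $\|L^{-1}\|\le C\eps^{-3}$, there is no other fixed point within a distance $c\eps^3$ of an anchor. By Eq.~(\ref{damp}), a fixed point with $|y|=O(\eps^2)$ satisfies $(1-EP)y=O(\eps^4)$, so it lies within $O(\eps^4)$ of $V$. A ball of radius $O(\eps^2)$ around an anchor therefore contains $O(\eps^{-k})$ anchors. We can thus select a fraction $c\eps^k$ of the anchors whose trapping regions are disjoint.

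Anchors also survive a change of the field. Consider an anchor with constants $(\delta/2,K/2)$, and perturb $F$ by a homogeneous field of norm $\gamma$. The implicit function theorem gives a fixed point at distance $O(\gamma\eps^{-3})$. The resolvent of $L$ is bounded on the circle $|z|=1/(2K)$, so the spectral subspace moves by the same order. After a rotation close to the identity, so do $\ell$, $D$, $P$, $g_2$ and $\hat\sigma(D)$, and Duhamel's formula preserves (A2) with constant $K$. Hence there is $\gamma_0>0$, independent of $N$, such that for $\gamma\le\gamma_0$ distinct anchors with constants $(\delta/2,K/2)$ become distinct anchors with constants $(\delta,K)$.

\section{Dynamics near an anchor}
\subsection{Zero temperature}

Write $y=\eps^2Eu+w$ with $w\in\ker P$. The vector $w$ collects the damped modes. For bounded $u$ and $|w|\le\eps^2$, conditions (A1)--(A3) and $\delta\le\eps^4$ give
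\be\label{split}
\eps^{-2}Pg=\eps^3Y(u)+O(\eps^4+|w|),\qquad
(1-EP)g=Lw+(1-EP)\,n(y),
\ee
with $n(y)=O(\eps^4)$. Set $w=\eps^{7/2}\hat w$ and use the slow time $\eps^3t$. The equations of motion become
\be
u'=Y(u)+r_1(u,\hat w),\qquad \eps^3\hat w'=L\hat w+r_2(u,\hat w).
\ee
For $|\hat w|\le1$, Taylor's formula shows that $r_1$, $r_2$ and their derivatives up to order three are $O(\eps^{1/2})$.

We cut off the equations outside a neighborhood of $U$ and apply the slow-manifold theorem \cite{fenichel,henry}. Under Eq.~(\ref{damp}) and for small $\eps$, it provides an exponentially attracting invariant graph $\hat w(u)$ whose $C^2$ norm is of the order of $r_2$. The theorem holds in Banach spaces and uses only the bounds just stated, so its constants do not depend on $N$. Inserting the graph in the first equation proves Theorem 1(a).

\subsection{Positive temperature}

In the chart, the It\^o equation is
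\be
dy=\big[g(y)-T(1-1/N)y\big]dt+\sqrt{2T/N}\,(\Pi-yx^T)\,dW,
\ee
where $W$ is a Brownian motion in $\R^N$. We decompose $w=w_*(u)+\xi+\zeta$, where
\be
w_*(u)=-L^{-1}(1-EP)\,n(\eps^2Eu),\qquad
d\xi=L\xi\,dt+\sqrt{2T/N}\,(1-EP)\Pi\,dW,\quad \xi(0)=0.
\ee
The adiabatic response $w_*$ and its first two derivatives are $O(\eps^4)$.

Stop the process when $u$ leaves a fixed neighborhood of $U$, or when $|w|$ reaches $C_1\eps^4$, with $C_1$ large. Until then $n(y)-n(\eps^2Eu)=O(\eps^6)$, and Eq.~(\ref{split}) gives
\be\label{force}
g=\eps^5EY(u)+L\xi+L\zeta+O(\eps^6).
\ee
For large $N$, It\^o's formula yields
\be\label{sde}
du=\eps^3[Y(u)+O(\eps)]\,dt+dm_1,\qquad d\zeta=[L\zeta+O(\eps^6)]\,dt+dm_2 .
\ee
The martingales $m_1,m_2$ have diffusion matrices of bounded rank. Their total quadratic variation per unit time is thus $O(1/N)$.

A continuous vector martingale with total quadratic variation at most $v$ exceeds $a$ in norm with probability at most $Ce^{-a^2/(Cv)}$, in any dimension \cite{ks}. By a union bound, the increments of $m_1$ and $m_2$ within every unit interval up to time $e^{cN}$ are below $\eps^6$, except with probability $e^{-cN}$. Here $c$ depends on $\eps$.

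The vector $\xi(t)$ is Gaussian, with a covariance of norm at most $CT/N$. By Gaussian concentration, the norm of any given bounded linear image of $\xi(t)$ is within $\eps\sqrt T$ of its root mean square, except with probability $e^{-cN}$. The martingale inequality bounds the variation of $\xi$ over a time $\Delta t<1$ by $C\sqrt{T\Delta t}$, with an exception of the same order. A union bound on a time grid then makes the concentration hold for all $t\le e^{cN}$, after decreasing $c$. In particular, $|\xi|\le C\sqrt T\le C\eps^4$.

We now work on these events. Integrating Eq.~(\ref{sde}) by parts on unit intervals and using Eq.~(\ref{damp}), we find
\be\label{zeta}
|\zeta(t)|\le C\eps^4e^{-t/K}+O(\eps^6),
\ee
with $C$ independent of $C_1$. Hence $|w|$ does not reach $C_1\eps^4$. By Gronwall's lemma, $u$ follows the flow of $Y$ up to $O(\eps)$ on each slow-time window of fixed length. The time-one map of $Y$ sends $U$ to a compact subset of its interior. By induction, $u$ is in $U$ at every integer slow time, and the process is not stopped before $e^{cN}$. This proves Theorem 1(b).

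\section{Entropy production}
\subsection{Proof of Theorem 2}

Converting the Stratonovich integral gives
\be
\sigma_t=\frac1t\int_0^t\Big(\frac{|f|^2}{T}+\frac{\operatorname{div}f}{N}\Big)ds+\frac{m_3(t)}{Tt}.
\ee
The martingale $m_3$ has quadratic variation $O(1/N)$ per unit time. As above, we may assume that its increments on unit intervals are below $\eps T$. In the trapping region, $N^{-1}\operatorname{div}f=N^{-1}\tr D+O(\eps^2)$ and $|f|^2=|g|^2[1+O(\eps^4)]$.

Next, $L\xi=EE^TL\xi+D\Pi_\perp\xi$. The first term has only $k$ components, so its mean square is $O(T/N)$ and it is $O(\eps\sqrt T)$ by concentration. The process $\Pi_\perp\xi$ is an Ornstein--Uhlenbeck process with matrix $D$ and isotropic noise. The second term therefore has mean square $(2T/N)\int_0^t\|De^{sD}\|_2^2ds$, and it is orthogonal to $V$.

For $T=\eps^{10}/\kappa$, Eqs.~(\ref{force}) and (\ref{zeta}) then give, after a transient whose length does not depend on $N$,
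\be
\frac{|f|^2}{T}+\frac{\operatorname{div}f}{N}=\hat\sigma(D)+\kappa|Y(u)|^2+O(\eps).
\ee
By (A1) and (A3), $\hat\sigma(D)=\sigma_0(\lambda)+O(\delta)$. Finally, choose a slow-time window so long that all averages of $|Y|^2$ over it lie in $[\nu_-,\nu_+]$ up to a given error, and apply Theorem 1(b) to successive windows. This proves Theorem 2.

\subsection{Contribution of the damped modes}

We now show that $\sigma_0$ is the typical value of $\hat\sigma$, as will be needed to count anchors. Let $M$ be a real elliptic Gaussian matrix of size $N-O(1)$, with $\E M_{ij}M_{kl}=(\delta_{ik}\delta_{jl}+\tau\delta_{il}\delta_{jk})/N$, and let $\mathcal G=(z-M)^{-1}$. We claim that, in probability and locally uniformly in $\mathrm{Re}\,z>1+\tau$, $\|\mathcal G\|$ is bounded and
\be\label{ell}
\frac{\tr\mathcal G}{N}\to\frac1\theta,\qquad
\frac{\|\mathcal G\|_2^2}{N}\to\frac1{|\theta|^2-1},\qquad
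\frac{\ln|\det(z-M)|}{N}\to\phi(z).
\ee

These formulas are standard, and we include a short derivation. Normalized traces and norms of polynomials in independent symmetric and antisymmetric Gaussian matrices converge to their free limits \cite{schultz}. The limit of $M$ is $c_++c_-$ on the full Fock space over $\mathbb C^2$. Here $c_+$ creates the unit vector $e=(\sqrt{1+\tau},\,i\sqrt{1-\tau})/\sqrt2$ and $c_-$ annihilates $\bar e$, so that $c_-c_+=\tau$. The operators $W_j=\sum_{i=0}^jc_+^ic_-^{j-i}$ have norm at most $j+1$ and satisfy $(c_++c_-)W_j=W_{j+1}+\tau W_{j-1}$. It follows that
\be
(z-c_+-c_-)^{-1}=\sum_{j\ge0}\theta^{-j-1}W_j,
\ee
with convergence in norm. This bounds $\|\mathcal G\|$. The $W_j$ send the vacuum to the orthonormal vectors $e^{\otimes j}$, which gives the first two limits. The third follows by integrating the first from infinity.

Let $D=M-\lambda$. A contour integral of $e^{t(z-\lambda)}\mathcal G(z)$ shows that $\|e^{tD}\|\le Ke^{-t/K}$ with probability tending to one, if $K$ is large. On the line $z=\lambda+i\omega$ we have $D\mathcal G=i\omega\mathcal G-1$. Fourier inversion and Parseval's identity give
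\be
\hat\sigma(D)=\int\frac{d\omega}{\pi N}\Big[\mathrm{Re}\tr D\mathcal G+\|D\mathcal G\|_2^2\Big]
\;\to\;\int\frac{d\omega}{\pi}\Big[\frac{\omega^2}{|\theta|^2-1}+\omega\,\mathrm{Im}\frac1\theta\Big].
\ee
The limit is justified because the integrand is bounded by $C/(1+\omega^2)$. The imaginary part of $\theta+\tau/\theta=z$ yields $\mathrm{Im}(1/\theta)=-\omega/(|\theta|^2-\tau)$, so the limit is $\sigma_0(\lambda)$. These statements are locally uniform in $\lambda$.

The level sets of $|\theta|$ are nested ellipses centered at the origin. Hence $|\theta(\lambda+i\omega)|$ increases with $\lambda$, and $\sigma_0$ decreases to zero. At $\lambda=1+\tau$, the equation of the ellipse $|\theta|^2=r$ reads $\omega^2=(r-\tau)^2(r-1)(r-\tau^2)/[r(r+\tau)^2]$. The integrand of Eq.~(\ref{sigma0}) thus stays bounded near $\omega=0$, and $\sigma_{\rm th}$ is finite.

\section{Mean number of anchors}

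From now on, $o(1)$ denotes a term that vanishes when $N\to\infty$ and then $\delta\to0$, at fixed $\eps$. We set $b=\tau+1/d$.

\subsection{A bound on determinants}

For $\gamma>0$ and $\mathrm{Re}\,z>1+\tau$, let $\Phi=\frac12\ln\det[(z-M)(z-M)^\dagger+\gamma^2]$. This is an $O(1/\gamma)$-Lipschitz function of the standard Gaussian variables that define $M$. By Eq.~(\ref{ell}) and the bound on $\|\mathcal G\|$, its median is $N[\phi(z)+O(\gamma^2)+o(1)]$. Gaussian concentration gives, for every fixed $j$,
\be\label{detbound}
\E\,e^{j\Phi}\le e^{jN[\phi(z)+O(\gamma^2)+o(1)]}.
\ee
Suppose that a matrix of bounded norm contains $M-z'$ as a principal block of bounded codimension. By the interlacing of singular values, the modulus of its determinant is at most $C_\gamma\exp(\Phi+N|z'-z|/\gamma)$. We use this bound with $z'-z=o(1)$, treat products of determinants by H\"older's inequality, and let $\gamma\to0$ last.

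\subsection{Kac--Rice formula with an invariant subspace}

We count pairs $(x,V)$, where $V$ is a $k$-dimensional subspace of $x^\perp$, at which
\be
h(x,V)=\big(\Pi F(x),\;\Pi_\perp F'(x)|_V\big)
\ee
vanishes. There are as many equations as unknowns. At a zero, the differential of $h$ is block triangular, with diagonal blocks $L$ and $X\mapsto DX-XL_0$. The second block is the Jacobian familiar from partial Schur decompositions of random matrices \cite{edelman}. If $\alpha_1,\dots,\alpha_k$ are the eigenvalues of $L_0$, the full Jacobian is
\be
\mathcal J=|\det L_0|\,|\det D|\prod_{j=1}^k|\det(D-\alpha_j)|.
\ee

The statistics follow from a simple rule. Use an orthonormal basis adapted to $x$ and $V$, and consider the derivatives $\partial_{j_1}\cdots\partial_{j_m}F_i(x)$ along tangent directions. Two of them are independent unless the tangent indices among $i,j_1,\dots,j_m$ form the same multiset, since otherwise they involve different coefficients of $H$ and $G$. In particular $h$, $\ell_1$, $\ell_2$, $\ell_3$ and $M=D+\Lambda$ are independent. By Eq.~(\ref{cov}), $M$ is elliptic, and the two parts of $h$ have independent entries of variances $1/(Nd)$ and $1/N$.

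The manifold of pairs has volume $(2\pi e/N)^{(k+1)N/2}e^{o(N)}$. Multiplying by the density of $h$ at zero, the Kac--Rice formula \cite{aw} becomes
\be\label{KR}
\E\mN=e^{N[\frac12\ln d+\frac12(k+1)+o(1)]}\;\E\big[\mathcal J\,1_{\rm anchor}\,\big|\,h=0\big].
\ee
The covariance of $\ell$ is $\mathcal C/N$, where $\mathcal C$ does not depend on $N$ and is invertible because $\tau<1$. The variances of $\Lambda$ and of the diagonal entries of $\ell_2$ are $b/N$ and $(1+\tau)/N$. Condition (A1) therefore has probability $e^{-N[I+o(1)]}$, with
\be
I=\tfrac12\ell_*^T\mathcal C^{-1}\ell_*=\frac{\lambda^2}{2b}+\frac{k\lambda^2}{2(1+\tau)}+O(\eps^2).
\ee
The freedom to choose the frame $E$ does not change this rate, because the quadratic form is invariant under rotations of $V$. With Eq.~(\ref{detbound}) we obtain $\E\mN\le e^{N[\Gamma+o(1)]}$, where
\be\label{Gamma}
\Gamma=\frac12\ln d+\frac{k+1}2+\phi(\lambda)+\sum_{j=1}^k\phi(\lambda+\eps^3a_j)-I=\Sigma_k(\lambda)+O(\eps^2),
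\ee
and the $a_j$ are the eigenvalues of $A$.

For the lower bound, fix $E$ and condition on $h=0$ and on a value of $\ell$ allowed by (A1). We check that (A2) and (A3) hold with probability tending to one, uniformly in $\ell$.

The conditions on $D$ were established in the previous section. A net argument bounds $\|F\|_\infty$ by a constant, with probability tending to one, for the unconditioned field. Conditioning reduces the covariance, which preserves this bound by Anderson's inequality. It also adds a mean, whose norm is at most $(b\,\ell^T\mathcal C^{-1}\ell)^{1/2}$ by the Cauchy--Schwarz inequality. Thus (A2) holds for large $K$.

For the remaining part of (A3), Eq.~(\ref{taylor}) gives
\be
Pg_2(Eu,Eu)-\ell_3(u,u)=\tfrac12\,\Xi\,\Pi_\perp F''(Eu,Eu)-(x\cdot F'Eu)\,u .
\ee
Under the conditioning, $x\cdot F'E$ and $J$ are centered Gaussians with covariance $O(1/N)$. Moreover, $J$ is independent of $D$ and of $\Pi_\perp F''(E\cdot,E\cdot)$, whose norm is $O(1)$. As $\Xi$ is linear in $J$, the finitely many coefficients on the right are $O(N^{-1/2})$ in probability.

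Finally, $|\det L_0|$ is bounded below independently of $N$, and Eq.~(\ref{ell}) gives the other determinants. Hence $\E\mN\ge e^{N[\Gamma-o(1)]}$, which proves Theorem 3(a).

\section{Typical number of anchors}

We use a second moment, as was done for fixed points in Refs.~\cite{subag,kivimae}. The new difficulty is to control the overlaps between the slow subspaces.

\subsection{Pairs of zeros}

Call a zero of $h$ \emph{marked} if it satisfies (A1) and $\|F\|_\infty\le K$. We also allow $V=\{0\}$, in which case (A1) reduces to $|\Lambda-\lambda|\le\delta$ and Eq.~(\ref{Gamma}) to $\Sigma_0(\lambda)$. Consider two pairs $(x,V)$ and $(x',V')$, each of either kind, with exponents $\Gamma_1$ and $\Gamma_2$. In this subsection and the next, primes on $h,\ell,Z,I,\Lambda$ refer to the second pair.

Let $Q=(x,E)^T(x',E')$ be the overlap matrix, and let $\varrho$ be the norm of its first row $(q,\,x^TE')$. For a unit vector $e$ orthogonal to both frames, let $R$ be the matrix of correlation coefficients between $(e\cdot F(x),\,e\cdot F'(x)E)$ and the same quantities at $(x',E')$. Set $Z=\ell_*^T\mathcal C^{-1}\ell$, and let $\chi$ be the maximum of $N\,\mathrm{Cov}(Z,Z')$ over the frames of $V$ and $V'$.

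Let $\mathcal R$ be a set of relative positions on which $\|R\|\le1-c$. We claim that the mean number of pairs of marked zeros in $\mathcal R$ is at most
\be\label{pair}
e^{N[\Gamma_1+\Gamma_2+o(1)]}\,\Big\langle 1_{\mathcal R}\,\det(1-RR^T)^{-N/2}\,e^{N\chi}\Big\rangle ,
\ee
where the brackets average over independent uniform frames. To see this, apply the Kac--Rice formula to $(h,h')$, in a basis adapted to the span of both frames. Quantities that carry different numbers of indices outside this span are independent. There are three factors to estimate.

\emph{Density.} Each of the $N-O(1)$ directions $e$ outside the span contributes $\det(1-RR^T)^{-1/2}$ times the product of the one-point densities. The other components of $(h,h')$ are finite in number. The contribution of $G$ alone bounds their covariance below by $c'/N$, so they give a polynomial factor.

\emph{Jacobians.} The blocks of $F'(x)$ and $F'(x')$ outside the span are elliptic, and they are jointly independent of $h,h',\ell,\ell'$. Equation~(\ref{detbound}) and H\"older's inequality give the same exponents as for single zeros.

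\emph{Marks.} A finite net of frames reduces the problem to fixed $E$ and $E'$. Marking implies $Z+Z'\ge2I+2I'-O(\delta)$. Given $h=h'=0$, the sum $Z+Z'$ is centered, with variance at most $2(I+I'+\chi)/N$. Markov's inequality for $e^{N(Z+Z')}$ bounds the probability by $e^{-N[I+I'-\chi-O(\delta)]}$. This proves Eq.~(\ref{pair}).

By Eq.~(\ref{cov}), the entries of $R$ are homogeneous polynomials of degree $d$ in $Q$, and each monomial has at least $d-1\ge1$ factors from the first row. Likewise, $N\,\mathrm{Cov}(\ell,\ell')$ is homogeneous of degree $p$. For $\ell_1$ and $\ell_2$, each monomial has at least $p-2\ge1$ factors from the first row, while $\ell_3$ enters $Z$ with a coefficient $O(\eps)$. Therefore
\be\label{small}
\|R\|\le C\varrho\|Q\|,\qquad \chi\le C(\varrho+\eps)\|Q\|^2,
\ee
with $C$ independent of $K$ and uniform for $\lambda\le2+\tau$. The density of $Q$ is proportional to $\det(1-QQ^T)^{N/2-O(1)}$, and is at most $N^{O(1)}e^{-N\|Q\|^2/2}$.

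\subsection{Two fixed points at finite overlap}

When $V=V'=\{0\}$, we have $R=q^d$ and the estimate on the marks can be sharpened. The variable $Z_0=(x'-qx)\cdot F(x)+(x-qx')\cdot F(x')$ vanishes when $h=h'=0$. In units of $2/(Nd)$, Eq.~(\ref{cov}) gives
\be
\begin{gathered}
\mathrm{Var}(\Lambda+\Lambda')=(1+\tau d)(1+q^{d+1}),\qquad
\mathrm{Cov}(\Lambda+\Lambda',Z_0)=(1+\tau d)\,q^d(1-q^2),\\
\mathrm{Var}\,Z_0=(1-q^2)\big[1-q^{d+1}+\tau d\,q^{d-1}(1-q^2)\big].
\end{gathered}
\ee
The variance of $\Lambda+\Lambda'$ given $Z_0=0$ is then $2b/[N(1-\psi)]$, where
\be
\psi=\frac{q^{d+1}-q^{2d}}{1-q^{2d}+\tau d\,q^{d-1}(1-q^2)}=\frac{(r-1)\,v}{(1+v)(r+\tau d\,v)},
\qquad r=\sum_{j=0}^{d-1}q^{2j},\quad v=q^{d-1}.
\ee
Further conditioning can only reduce this variance. The Gaussian tail bound thus allows us to replace $\chi$ by $\lambda^2\psi/b$ in Eq.~(\ref{pair}). Including the density of $q$, the exponent of the bracket at overlap $q$ is $\Delta(q)=-\frac12\ln r+\lambda^2\psi/b$.

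The inequality of arithmetic and geometric means gives $|v|\le r/d\le1$. If $v\le0$, then $\psi\le0$. For $0\le v\le r/d$, $\psi$ increases with $v$ at fixed $r$, since its derivative has the sign of $r-\tau dv^2$. In both cases
\be
\psi\le\frac{r-1}{(1+\tau)(d+r)}\le\frac{d-1}{2d(1+\tau)}\,\frac{\ln r}{\ln d}.
\ee
The last step uses the fact that $(d+r)\ln r/(r-1)$ decreases on $(1,d]$. Indeed, this function equals $\ln r+(d+1)\ln r/(r-1)$, and $\ln r/(r-1)$ is decreasing. Replacing $d+1$ by $r+1$ in the derivative bounds it by $2/(r-1)-(r+1)\ln r/(r-1)^2$, which is nonpositive. We conclude that
\be\label{Delta}
\Delta(q)\le-\frac{\ln r}{\ln d}\,\big[\Sigma_0(\lambda)+\Psi(\lambda)\big]\le-\frac{S^*\ln(1+q^2)}{2\ln d},
\ee
provided that $S^*>0$ and that $\lambda$ is close enough to $1+\tau$.

\subsection{Second moment and concentration}

Choose a small constant $a'>0$, and then $0<a\ll a'^2$. Write $\Sigma_0$ for $\Sigma_0(\lambda)$. We divide the pairs of anchors into four classes. Since an anchor determines its subspace, we may discard a subspace when bounding their number.

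(i) If $|q|<a$ and $|x^TE'|<a'$, then $\varrho\le2a'$. By Eq.~(\ref{small}), the integrand of Eq.~(\ref{pair}) is at most $e^{N\|Q\|^2/4}$ for small $a'$ and $\eps$. This class contributes at most $e^{N[2\Gamma+o(1)]}$.

(ii) If $|q|<a$ and $|x^TE'|\ge a'$, we discard $V$ and exchange the two labels. Then $\varrho<a$ and $\|Q\|\ge a'$. For small $a$ and $\eps$, the contribution is at most $e^{N[\Gamma+\Sigma_0-a'^2/4+o(1)]}$.

(iii) If $|q|\ge a$ and $x'\ne\pm x$, we discard both subspaces. Anchors are isolated and the set of fixed points is symmetric, so $|q|\le1-c\eps^6$. By Eq.~(\ref{Delta}), the contribution is at most $e^{N[2\Sigma_0-c_a+o(1)]}$, with $c_a=S^*\ln(1+a^2)/(2\ln d)$.

(iv) The pairs with $x'=\pm x$ contribute at most $2\E\mN$.

Now $\Sigma_0-\Gamma=k\Psi(\lambda)+O(\eps^2)$, and $\Psi$ vanishes at $1+\tau$. We choose $\lambda_1$, and then $\eps$, so that $\Gamma>0$ and $|\Sigma_0-\Gamma|<\min(a'^2/4,\,c_a/2)$. The four bounds then give $\E\mN^2\le e^{N[2\Gamma+o(1)]}$. By the Paley--Zygmund inequality,
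\be\label{PZ}
\mathrm{Prob}\big(\mN\ge e^{N[\Gamma-o(1)]}\big)\ge e^{-N o(1)} .
\ee

It remains to raise this probability to one, which we do by concentration, in the spirit of Ref.~\cite{frieze}. Fix $\delta>0$ and a small $\eta>0$. Apply Eq.~(\ref{PZ}) to anchors with constants $(\delta',K/2)$, where $\delta'\le\delta/2$ is small enough. The set $\mathcal A$ of fields having at least $e^{N(\Gamma-\eta)}$ such anchors then has probability at least $e^{-\eta N}$.

The field is a linear function of a standard Gaussian vector. By Eq.~(\ref{cov}) and the Cauchy--Schwarz inequality, a unit displacement of this vector changes $F$ by at most $\sqrt{b/N}$ in the norm $\|\cdot\|_\infty$. By Gaussian concentration, $F$ thus lies within $C\sqrt\eta$ of $\mathcal A$ with probability at least $1-e^{-\eta N}$. When $C\sqrt\eta\le\gamma_0$, persistence shows that $F$ has at least $e^{N(\Gamma-\eta)}$ anchors with constants $(\delta,K)$. Markov's inequality gives the matching upper bound, which completes the proof of Theorem 3(b).

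\end{document}
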